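\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\title[Radial control and Harnack inequalities]
{$p$-Laplace equations with general sources: radial control and a criterion for Schoen's Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive local solutions of $-\Delta_pu=f(u)$, $1<p<n$, where $f$ is continuous and comparable to a nondecreasing function. Let $\rho(b)$ be the first zero of the radial solution of height $b$. Assuming that $\liminf_{b\to\infty}\rho(b)=0$, we prove that every positive solution in $B_R$ satisfies
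$$
R\le C\sup_{b\ge u(0)}\rho(b).
$$
This bound is optimal up to the constant for each $f$, and $C=C(n,p)$ when $f$ is nondecreasing. No growth condition or Pohozaev sign is imposed.

We deduce that the Schoen-type sup--inf inequality holds for all solutions if and only if it holds for radial ones, with comparable constants. This extends a theorem of Y.~R.-Y.~Zhang and makes its constant uniform in the nonlinearity. Examples show that neither of the two hypotheses on $f$ can be omitted from the estimate above.
\end{abstract}

\maketitle

\section{Introduction and main results}

Positive solutions of $-\Delta u=u^{(n+2)/(n-2)}$ can concentrate, so they have no universal interior upper bound. Schoen's Harnack inequality is the substitute: it bounds the product of the supremum and the infimum. Li--Zhang \cite{LZ} proved it by moving spheres for a class of sources whose quotient by the critical power is nonincreasing.

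Let $1<p<n$, and write
$$
p^*:=\frac{np}{n-p},\qquad p':=\frac p{p-1},\qquad a:=\frac{n-p}p,\qquad \alpha:=\frac{n-p}{p-1}.
$$
Following the conditional result of Qin--Zhang \cite{QZ}, Zhang \cite[Theorem~1.2]{Z} proved that nonnegative solutions of $-\Delta_pu=g(u)$ in $B_{3R}$ satisfy
\begin{equation}\label{eq:harnack}
\Big(\sup_{B_R}u\Big)\Big(\inf_{B_{2R}}u\Big)^{p-1}\le C_gR^{p-n},
\end{equation}
provided that
\begin{equation}\label{eq:zhang}
g(s)=s^{p^*-1}h(s),\quad 0<L\le h\le\Lambda,\quad h\text{ continuous and nonincreasing}.
\end{equation}
The proof combines a classification of blow-up limits with the sign of a Pohozaev integral. Its constant depends on the individual function $g$, and uniformity for fixed $L,\Lambda$ is expressly not claimed \cite[Remark~1.3]{Z}. For the pure power, the inequality has since been extended to anisotropic operators by Le \cite{Le} and to manifolds with nonnegative Ricci curvature by He--Sun--Wang \cite{HSW}.

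Below the critical exponent there are universal upper bounds; see \cite{SZ,PQS,QS} and the recent papers \cite{Sun,HW,UE}. Closest to our work is Hao--Wang \cite[Theorem~1.2]{HW}. They consider nondecreasing $C^2$ sources with $sf'(s)\le Cf(s)$ and $sf(s)\le p^*\int_0^sf$, and show that the estimate $f(u)/u^{p-1}\le CR^{-p}$ can be tested on radial solutions. That estimate fails at critical growth.

The purpose of this paper is to derive both upper bounds and sup--inf bounds from one comparison with radial solutions. We assume that, for some $K\ge1$,
\begin{equation}\label{eq:f}
f\in C([0,\infty)),\quad f>0\text{ on }(0,\infty),\quad f(s)\le Kf(t)\text{ for }0\le s\le t.
\end{equation}
Solutions are weak solutions in $W^{1,p}_{\loc}\cap L^\infty_{\loc}$. Under \eqref{eq:zhang}, local boundedness is automatic \cite[Proposition~2.4]{Z}. For $b>0$, let $U_b(|x|)$ be the radial solution of $-\Delta_pU=f(U)$ with $U_b(0)=b$, and let $\rho(b)\in(0,\infty]$ be its first zero.

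Our first main result bounds every local solution in terms of $\rho$.

\begin{thm}\label{thm:radial}
Assume \eqref{eq:f} and
\begin{equation}\label{eq:liminf}
\liminf_{b\to\infty}\rho(b)=0.
\end{equation}
There is $C=C(n,p,K)$ such that every positive solution of $-\Delta_pu=f(u)$ in $B_R$ satisfies
\begin{equation}\label{eq:main}
R\le C\sup_{b\ge u(0)}\rho(b).
\end{equation}
More precisely, if $b_0>0$ and $R>C\sup_{b\ge b_0}\rho(b)$, then $u(0)=U_{b_0}(r)$ for some $r>0$, and $|\nabla u(0)|<|U_{b_0}'(r)|$.
\end{thm}

\begin{rem}
Let $R_f(s)$ be the supremum of the radii $R$ for which there is a positive solution in $B_R$ with $u(0)\ge s$. Radial solutions are competitors, so
$$
\sup_{b\ge s}\rho(b)\le R_f(s)\le C\sup_{b\ge s}\rho(b).
$$
Thus \eqref{eq:main} is optimal up to the constant, for each $f$ and at each height. We do not determine the best value of $C$.
\end{rem}

Our second main result identifies the sources in the class \eqref{eq:f} for which \eqref{eq:harnack} holds. With $U_b$ and $\rho$ now formed from $g$, put
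$$
\Hcal(g):=\sup\big\{b\,U_b(r)^{p-1}r^{n-p}:\ b>0,\ 0<r<\rho(b)\big\}.
$$

\begin{thm}\label{thm:harnack}
Let $g$ satisfy \eqref{eq:f}. Then \eqref{eq:harnack} holds for all $R>0$ and all nonnegative solutions of $-\Delta_pu=g(u)$ in $B_{2R}$ if and only if $\Hcal(g)<\infty$. The best constant satisfies
$$
2^{p-n}\Hcal(g)\le C_g\le C(n,p,K)\,\Hcal(g).
$$
\end{thm}

The criterion concerns an ordinary differential equation, and it is easy to check in the following cases.

\begin{cor}\label{cor:pohozaev}
Let $g$ satisfy \eqref{eq:f}, put $G(s):=\int_0^sg$, and suppose that $p^*G(s)\ge Ls^{p^*}$ for some $L>0$ and all $s>0$.
\begin{enumerate}
\item[(i)] If $sg(s)\le p^*G(s)$ for all $s>0$, then \eqref{eq:harnack} holds with the constant $C(n,p,K)L^{-a}$.
\item[(ii)] If $p>2n/(n+1)$, $g(0)>0$, and $sg(s)-p^*G(s)$ is bounded above, then \eqref{eq:harnack} holds with a finite constant.
\end{enumerate}
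\end{cor}

Part (i) covers \eqref{eq:zhang} with $K=\Lambda/L$, so the constant in Zhang's theorem depends only on $n,p,L,\Lambda$. It also covers unbounded $h$. For instance, one constant $C(n,p)$ serves for all sources $s^{p^*-1}+\lambda s^q$ with $\lambda\ge0$ and $0\le q<p^*-1$. In the stated range of $p$, part (ii) applies to every positive continuous function on $[0,\infty)$ that equals $s^{p^*-1}$ for large $s$. For some of these, the Pohozaev sign is wrong at all large heights.

One would like \eqref{eq:main} for every positive continuous source, with a constant $C(n,p)$. This is false, for two separate reasons.

\begin{prop}\label{prop:examples}
Let $p=2$.
\begin{enumerate}
\item[(i)] For $n=6$, there is $f$ satisfying \eqref{eq:f} with $\limsup_{b\to\infty}\rho(b)<\infty$ that admits positive entire solutions with $u(0)$ arbitrarily large.
\item[(ii)] For $n=14$, there is $C_0$ with the following property. For every $R$ there are a continuous $f$, positive on $(0,\infty)$ and satisfying \eqref{eq:liminf}, and a positive solution in $B_R$ such that $\sup_{b\ge u(0)}\rho(b)\le C_0$.
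\end{enumerate}
\end{prop}

\subsection{Main ideas}

We compare $|\nabla u|$ with $|U_b'|$ at equal heights. Gradient comparison with a model solution goes back to Modica \cite{M}, Kr\"oger \cite{K} and Bakry--Qian \cite{BQ}; see also Andrews--Xiong \cite{AX}. Sun \cite{Sun} and Hao--Wang \cite{HW} use radial models and the function $U_b^{-1}(u)$ for entire solutions, and prove rigidity in the equality case. Section~\ref{sec:comparison} gives a version of this method that never differentiates $f$ and is stable under limits.

The new step is the localization. A spatial cutoff produces errors at every scale of a concentrating solution, and at critical growth the comparison has no margin to absorb them. We avoid cutoffs. The region of the phase plane occupied by $u|_{B_D}$ increases with $D$, so one can choose a radius at which it is almost stationary at all relevant scales simultaneously. This choice plays the role of the point selection in \cite{Z} and of the doubling lemma in \cite{PQS}.

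Near a point where $u$ touches a model, we then find a small domain that encloses this point. The exact maximum principle gives another contact on the boundary of that domain, at a scale at least twice as large. Every contact is exact, so errors do not accumulate. On the other hand, the scales cannot exceed $\sup\rho$, and this gives a contradiction. The argument uses no Liouville theorem and no Pohozaev identity.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard estimates and properties of radial solutions. Section~\ref{sec:comparison} establishes rigidity and the maximum principle. Section~\ref{sec:proof} proves the two theorems and the corollary. The appendix proves Proposition~\ref{prop:examples}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c,C>0$ depend only on $n,p,K$. We set $f(s):=f(0)$ for $s<0$ and $F(s):=\int_0^sf$. Rescaling lengths or heights preserves \eqref{eq:f}, with the same $K$.

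\subsection{Estimates for weak solutions}

Let $-\Delta_pv=\mathfrak h$, with $v$ and $\mathfrak h$ locally bounded. Then $v$ satisfies interior H\"older estimates for the gradient \cite{D,T}, and it belongs to $W^{2,2}_{\loc}$ on $\{\nabla v\ne0\}$. If $\mathfrak h>0$, its critical set has measure zero \cite[Corollary~1.7]{ACF}.

If $v\ge0$ in $B_r(x)$, Serrin's Harnack inequality \cite{S} and the gradient estimate give
\begin{equation}\label{eq:grad}
|\nabla v(x)|\le C\Big(\frac{v(x)}r+\big(r\|\mathfrak h\|_{L^\infty(B_r(x))}\big)^{1/(p-1)}\Big).
\end{equation}
If $v\ge0$ and $\mathfrak h\ge0$ in $B_2$, the lower Wolff potential estimate \cite[Theorem~1.6]{KM} and the weak Harnack inequality \cite{Tr} give
\begin{equation}\label{eq:mass}
\int_{B_1}\mathfrak h\le C\Big(\inf_{B_1}v\Big)^{p-1}.
\end{equation}

\subsection{Properties of radial solutions}

Write $\Theta_b:=-U_b'$, and omit the index $b$ when it is fixed. The radial problem is
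\begin{equation}\label{eq:ode}
r^{n-1}\Theta(r)^{p-1}=\int_0^rt^{n-1}f(U(t))\,dt,\qquad U(0)=b.
\end{equation}
Thus $\Theta>0$ for $r>0$. Put $\Gamma:=\Theta^{p-1}/r$ and $\kappa:=f(U)/\Theta^{p-1}$.

\begin{lem}
Problem \eqref{eq:ode} has a unique solution on $[0,\infty)$, which depends continuously on $b>0$ in $C^1_{\loc}$. Moreover, $r\kappa(r)\to n$ as $r\to0$, and
\begin{gather}
0\le r\kappa(r)\le nK,\qquad r|\Theta'(r)|\le C\Theta(r)\qquad(r>0),\label{eq:kappa}\\
\Gamma(r)\ge c\,U(r)^{p-1}\rho(b)^{-p}\qquad(0<r<\rho(b)).\label{eq:Gamma}
\end{gather}
\end{lem}

\begin{proof}
Existence follows from Schauder's theorem, since $f$ is bounded on $(-\infty,b]$. The number $n\Gamma(r)$ is the mean of $f(U)$ over $B_r$. Hence $n\Gamma(r)\to f(b)$ as $r\to0$, and \eqref{eq:f} gives
$$
f(U(r))\le nK\Gamma(r),\qquad \Gamma(t)\le K\Gamma(r)\quad(t\ge r).
$$
The first inequality and $(p-1)\Theta'/\Theta=\kappa-(n-1)/r$ give \eqref{eq:kappa}. The second, inserted in $U(r)=\int_r^{\rho(b)}\Theta$ when $\rho(b)<\infty$, gives \eqref{eq:Gamma}.

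For uniqueness, regard $\xi:=r^{p'}/p'$ and $\mu:=\Gamma^{p'}$ as functions of $y:=b-U$. They solve
$$
\xi'=\mu^{-1/p},\qquad \mu'=\frac{f(b-y)-n\mu^{1/p'}}{\xi}.
$$
As $y\to0$, the last numerator tends to zero and $\xi/y$ has a positive limit. Take two solutions, and suppose that $|\mu_1-\mu_2|$ has a positive maximum $d$ on $(0,y_0]$. At a maximum point $y$ we have $|\xi_1-\xi_2|=O(yd)$. Subtracting the equations therefore gives
$$
0\le y\,|\mu_1-\mu_2|'\le(-c+o(1))\,d\qquad\text{as }y_0\to0.
$$
So the solutions agree for small $y$. For $y>0$ the system is locally Lipschitz in $(\xi,\mu)$, and they agree everywhere. Continuous dependence follows from uniqueness and Arzel\`a--Ascoli.
\end{proof}

Suppose that $\rho(b)<\infty$. Let $r_b(s):=U_b^{-1}(s)$ for $0\le s\le b$ and $r_b(s):=0$ for $s\ge b$. Define
$$
E_b(s):=\frac1{p'}\Theta_b(r_b(s))^p+F(\min\{s,b\}).
$$
This function is jointly continuous in $(b,s)$. It is nondecreasing in $s$, because
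\begin{equation}\label{eq:E}
E_b'=(n-1)\frac{\Theta_b(r_b)^{p-1}}{r_b},\qquad r_b'=-\frac1{\Theta_b(r_b)}\qquad\text{on }(0,b).
\end{equation}

\section{Comparison with radial profiles}\label{sec:comparison}

\subsection{Transformed equation}

Let $u$ be a positive solution, and let $\rho(b)<\infty$. Set
$$
\Ecal:=\frac1{p'}|\nabla u|^p+F(u),\qquad \beta=\beta_b:=r_b(u).
$$
On $\{\beta>0\}$ we have $\nabla u=-\Theta(\beta)\nabla\beta$. Hence, by \eqref{eq:ode},
\begin{gather}
\Ecal-E_b(u)=\frac1{p'}\Theta(\beta)^p\big(|\nabla\beta|^p-1\big),\label{eq:defect}\\
\Delta_p\beta=\frac{n-1}\beta|\nabla\beta|^p+\kappa(\beta)\big(1-|\nabla\beta|^p\big).\label{eq:beta}
\end{gather}
If $\Ecal\le E_b(u)$ on a ball, then $u\le b$ and $\beta$ is $1$-Lipschitz there.

\subsection{A weak Bochner identity and rigidity}

\begin{prop}\label{prop:rigid}
Let $\beta_j$ be positive $C^1$ solutions of \eqref{eq:beta} on open sets exhausting a connected open set $O$. The coefficients $\kappa_j(\beta_j)$ may depend on $j$, but are assumed to be locally uniformly bounded. Suppose that $\beta_j\to\beta_\infty>0$ in $C^1_{\loc}(O)$, and that $|\nabla\beta_\infty|\le1$ with equality at some point. Then $\beta_\infty(x)=|x-z|$ in $O$ for some $z\in\R^n$.
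\end{prop}

\begin{proof}
Work on a small ball centered at an equality point, on which $1/2\le|\nabla\beta_j|\le2$ for large $j$. Constants in this proof may depend on the local bounds, but not on $j$. Omitting $j$, put
$$
\theta:=|\nabla\beta|,\quad \psi:=\log\theta,\quad \nu:=\nabla\beta/\theta,\quad \Pi:=\Id-\nu\otimes\nu,\quad H:=\dv\nu,
$$
$$
\mathsf S:=\theta^{-1}\Pi\,D^2\beta\,\Pi-\beta^{-1}\Pi,\qquad \zeta:=\frac{n-1}\beta-H=-\tr\mathsf S.
$$
Since $\beta\in W^{2,2}$, we have $\nu,\psi\in W^{1,2}$ and
\begin{equation}\label{eq:Dnu}
D\nu=\mathsf S+\beta^{-1}\Pi+(\Pi\nabla\psi)\otimes\nu.
\end{equation}
The left side of \eqref{eq:beta} equals $\theta^{p-1}(H+(p-1)\partial_\nu\psi)$. Therefore $\zeta=(p-1)\partial_\nu\psi+O(|\psi|)$, and
$$
V:=\Pi\nabla\psi+\zeta\nu=\mathsf A\nabla\psi+O(|\psi|),\qquad \mathsf A:=\Id+(p-2)\nu\otimes\nu.
$$

The identity $\dv((D\nu)\nu-H\nu)=\tr((D\nu)^2)-H^2$ holds in distributions, by mollification. Since $V=(D\nu)\nu-H\nu+(n-1)\nu/\beta$, it gives, together with \eqref{eq:Dnu},
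\begin{equation}\label{eq:bochner}
\dv V=|\mathsf S|^2-\zeta^2+\frac{n-3}\beta\,\zeta+\frac{n-1}{\beta^2}(1-\theta).
\end{equation}
Now $\dv(\theta^NV)=\theta^N(\dv V+NV\cdot\nabla\psi)$. For a large fixed $N$, the term $N\mathsf A\nabla\psi\cdot\nabla\psi$ absorbs the gradient part of $\zeta^2$. With $w:=(\theta^N-1)/N$, we obtain
\begin{equation}\label{eq:w}
\dv(\mathsf A\nabla w+w\,\mathbf b)\ge c|\mathsf S|^2-C(|\nabla w|+|w|),\qquad |\mathbf b|\le C.
\end{equation}

By hypothesis, $\epsilon_j:=\sup w_j^+\to0$, and $w_j\to0$ at the center. By \eqref{eq:w}, the function $\epsilon_j-w_j\ge0$ is a supersolution of a uniformly elliptic linear equation with bounded coefficients and data of size $O(\epsilon_j)$. The weak Harnack inequality \cite[Theorem~8.18]{GT} shows that $w_j\to0$ in $L^1$ on a smaller ball. The convergence is uniform there, since $\beta_j$ converges in $C^1$.

Let $\varphi$ be a cutoff in this smaller ball. Testing \eqref{eq:w} with $\varphi^2(w_j+\sup|w_j|)$ gives $\nabla w_j\to0$ in $L^2_{\loc}$. Testing with $\varphi^2$ then gives $\mathsf S_j\to0$ in $L^2_{\loc}$. By \eqref{eq:Dnu},
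$$
D(x-\beta\nu)=(1-\theta)\nu\otimes\nu-\beta\mathsf S-\beta(\Pi\nabla\psi)\otimes\nu\to0\quad\text{in }L^2_{\loc}.
$$
Thus $\{|\nabla\beta_\infty|=1\}$ is open and closed in $O$, and $x-\beta_\infty\nabla\beta_\infty$ is locally constant on it. The proposition follows.
\end{proof}

\subsection{A maximum principle}

\begin{lem}\label{lem:open}
If $\Ecal\le E_b(u)$ in an open set, then the subset where equality holds is open.
\end{lem}

\begin{proof}
Suppose that equality holds at the origin. If $\beta(0)>0$, apply Proposition~\ref{prop:rigid} to a constant sequence.

If $\beta(0)=0$, then $\beta(x)\le|x|$ on a small ball $B_\delta$. Since $r\kappa(r)\to n$, we may assume that $\kappa(r)\ge(n-1)/r$ for $r\le\delta$. Then \eqref{eq:beta} gives
$$
\Delta_p\beta\ge\frac{n-1}\beta\ge\frac{n-1}{|x|}\qquad\text{in }B_\delta\cap\{\beta>0\}.
$$
The set $\{\beta=0\}$ consists of critical points of $u$, so it is null. Test with $\chi(\beta/\epsilon)(\delta-|x|)_+$, where $\chi$ is smooth, nondecreasing, zero near $0$, and equal to one on $[1,\infty)$. The term containing $\chi'$ has a favorable sign. Letting $\epsilon\to0$, we find
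$$
|B_\delta|=\int_{B_\delta}\frac{n-1}{|x|}(\delta-|x|)\,dx\le\int_{B_\delta}|\nabla\beta|^{p-1}.
$$
Hence $|\nabla\beta|=1$ almost everywhere in $B_\delta$. By \eqref{eq:defect} and continuity, $\Ecal=E_b(u)$ there.
\end{proof}

\begin{prop}\label{prop:max}
Let $\omega$ be open and compactly contained in the domain of $u$, and let $\rho<\infty$ on $[b,b_1]$. Suppose that $\Ecal<E_{b_1}(u)$ on $\overline\omega$, while $\Ecal\ge E_b(u)$ at some point of $\overline\omega$. Then $\Ecal(y)=E_{b'}(u(y))$ for some $y\in\partial\omega$ and $b'\in[b,b_1]$.
\end{prop}

\begin{proof}
Let $b'$ be the largest number in $[b,b_1]$ with $\max_{\overline\omega}(\Ecal-E_{b'}(u))\ge0$. By continuity this maximum is zero. If the set where it is attained missed $\partial\omega$, that set would be nonempty, compact and, by Lemma~\ref{lem:open}, open in $\R^n$. This is impossible.
\end{proof}

\section{Proof of the radial estimate and the Harnack inequality}\label{sec:proof}

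Suppose that the last conclusion of Theorem~\ref{thm:radial} fails for $u$ and $b_0$. After rescaling, $u$ is a positive solution in $B_3$ with
$$
\min_{\overline B_1}u=1,\qquad \Ecal(0)\ge E_{b_0}(u(0)).
$$
We must bound $\eps:=\sup_{b\ge b_0}\rho(b)$ from below in terms of $n,p,K$. We assume that $\eps$ is small and derive a contradiction.

For $b>\max\{1,b_0\}$, the mean value theorem and the monotonicity of $E_b$ give $E_b(1)\ge\rho(b)^{-p}/p'$. By \eqref{eq:liminf}, we can therefore fix $b_1>b_0$ with
$$
\Ecal<E_{b_1}(u)\quad\text{on }\overline B_1.
$$
No constant below depends on $b_1$. We also note that
\begin{equation}\label{eq:height}
u\ge s\text{ on }B_\sigma(y)\subset B_{1/2}\quad\Longrightarrow\quad s\le C\sigma^{-\alpha}.
\end{equation}
To see this, compare $u$ with $s\sigma^\alpha(|x-y|^{-\alpha}-2^{-\alpha})$ in $B_2(y)\setminus B_\sigma(y)$, and use $\min_{\overline B_1}u=1$.

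\subsection{Selection of a radius}

Put $\bar f(s):=\max_{[0,s]}f$ and $\Phi(s):=s(1+\bar f(s))$. Define levels $s_k\to\infty$ by $s_0:=1/2$ and $\Phi(s_{k+1})=2\Phi(s_k)$. Then
\begin{equation}\label{eq:levels}
s_{k+1}\le2s_k,\qquad \bar f(s_{k+1})\le2(1+\bar f(s_k)),\qquad 2^k\le2\Phi(s_k).
\end{equation}
For $0<D\le1$, consider the closed sets
$$
\Acal_D:=\big\{(s,e)\in\R^2:\ u(x)\le s\text{ and }\Ecal(x)\ge F(s)+e\text{ for some }x\in\overline B_D\big\},
$$
which increase with $D$. For integers $i,j,k$ with $2^{-i}\le\eps$, $|j|\le i^2$ and $0\le k\le i^2$, let
$$
Q_{ijk}:=\big\{(s,e):\ |s-s_k|\le i2^j,\ |e|\le i2^{p(i+j)}\big\},
$$
and define
$$
\tau(D):=\sum_{i,j,k}2^{-i/2}\,\frac{|\Acal_D\cap Q_{ijk}|}{|Q_{ijk}|}.
$$
The function $\tau$ is nondecreasing, and $0\le\tau\le1/4$ when $\eps$ is small. From now on,
$$
D:=\sup\{d\in[1/4,1]:\tau(d)\ge d-1/4\}\in[1/4,1/2].
$$
Monotonicity gives $\tau(D)\ge D-1/4$, and hence
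\begin{equation}\label{eq:good}
\tau(d)-\tau(D)\le d-D\qquad(D\le d\le1).
\end{equation}

Let $b_D$ be the largest $b\in[b_0,b_1]$ with $\max_{\overline B_D}(\Ecal-E_b(u))\ge0$. Put $\underline E:=\min_{b\in[b_D,b_1]}E_b$, a nondecreasing function. Then
\begin{equation}\label{eq:exact}
\Ecal\le\underline E(u)\text{ on }\overline B_D,\qquad \Ecal=E_{b_D}(u)\text{ somewhere on }\overline B_D.
\end{equation}
The next lemma extends this bound slightly beyond $B_D$, at each scale. Put $\eta:=\eps^{1/5}$.

\begin{lem}\label{lem:almost}
Let $M\ge1$, $b\in[b_D,b_1]$ and $0<\sigma\le t$. Suppose that $s:=U_b(t)$ and $\ell:=\sigma\Theta_b(t)$ satisfy
$$
\frac12\le s\le\max_{\overline B_D}u,\qquad \ell\le Ms,\qquad 0\le s-s_k\le M\ell\ \text{ for some }k.
$$
If $\eps\le\eps_0(n,p,K,M)$, then
\begin{equation}\label{eq:almost}
\Ecal(x)\le\underline E(u(x)+\eta\ell)+\eta\,\Theta_b(t)^p,\qquad |\nabla\beta_b(x)|\le1+C_M\eta,
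\end{equation}
whenever $|x|\le D+M\sigma$, $\beta_b(x)\ge t/M$ and $|\beta_b(x)-t|\le M\sigma$.
\end{lem}

\begin{proof}
In this proof, constants may also depend on $M$. Write $\Theta_*:=\Theta_b(t)$, and note that $\sigma\le t\le\eps$. By \eqref{eq:kappa}, $\Theta_b$ is comparable to $\Theta_*$ on $J:=[t/(2M),2Mt]$. Choose $i,j$ with $2^{-i}\le\sigma<2^{1-i}$ and $2^j\le\ell<2^{j+1}$. Then $\Theta_*$ is comparable to $2^{i+j}$.

We first check that $Q_{ijk}$ occurs in the sum defining $\tau$. Take $x_*\in\overline B_D$ with $u(x_*)\ge s$. By \eqref{eq:exact}, $\beta_b$ is $1$-Lipschitz on $\overline B_D$. For small $c$, it follows that
$$
u\ge U_b(t+c\sigma)\ge s/2\qquad\text{on }B_D\cap B_{c\sigma}(x_*).
$$
This set contains a ball of radius $c\sigma/2$, so \eqref{eq:height} gives $\ell\le Ms\le C\sigma^{-\alpha}$. By \eqref{eq:Gamma}, $\Gamma(t)\ge1$, and so $\ell\ge\sigma^{p'}$. Finally, \eqref{eq:kappa} and \eqref{eq:levels} give
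$$
f(s)\le C\ell^{p-1}\sigma^{-p},\qquad 2^k\le2s(1+Kf(s)).
$$
Hence $|j|+k\le Ci\le i^2$.

Now let $x$ be as in the statement, and put $I:=[u(x),u(x)+\eta\ell]$. For small $\eps$ we have $r_b(I)\subset J$. For $\varsigma\in I$, therefore,
\begin{equation}\label{eq:onI}
|\varsigma-s_k|\le C\ell,\qquad E_b(\varsigma)-F(\varsigma)+\ell f(\varsigma)+\ell E_b'(\varsigma)\le C\Theta_*^p.
\end{equation}
Suppose that the first inequality in \eqref{eq:almost} fails. For each $\varsigma\in I$, the interval
$$
\underline E(\varsigma)-F(\varsigma)<e\le\Ecal(x)-F(\varsigma)
$$
then has length at least $\eta\Theta_*^p$. By \eqref{eq:onI}, its left endpoint is at most $C\Theta_*^p$ and its right endpoint is at least $-C\Theta_*^p$. The points $(\varsigma,e)$ obtained in this way lie in $\Acal_{D+M\sigma}$, and by \eqref{eq:exact} they lie outside $\Acal_D$. Since $i$ is large, they fill at least the fraction $c\eta^2/i^2$ of $Q_{ijk}$. Now \eqref{eq:good} yields
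$$
c\,2^{-i/2}\eta^2i^{-2}\le M\sigma.
$$
This is impossible for small $\eps$, because $\eta\ge\sigma^{1/5}$. The second inequality in \eqref{eq:almost} follows from the first, together with $\underline E\le E_b$, \eqref{eq:onI} and \eqref{eq:defect}.
\end{proof}

\subsection{Propagation of contacts}

A \emph{contact} is a pair $(x,b)\in B_1\times[b_D,b_1]$ with
$$
\Ecal(x)=E_b(u(x)),\qquad u(x)\le\max_{\overline B_D}u.
$$
If $t:=\beta_b(x)$, then $u(x)=U_b(t)$ and $|\nabla u(x)|=\Theta_b(t)$. Given $M_0\ge1$, the \emph{size} of the contact is
$$
\sigma:=\min\{t,\ M_0u(x)/|\nabla u(x)|\}\in[0,\eps].
$$

\begin{prop}\label{prop:double}
There are $M_0,M_1$, depending only on $n,p,K$, such that the following holds for small $\eps$. If $(x,b)$ is a contact of size $\sigma$ with $|x|\le D+2M_1\sigma$, then there is a contact $(y,b')$ of size $\sigma'>0$ with
$$
\sigma'\ge2\sigma,\qquad |y-x|\le M_1\sigma'.
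$$
\end{prop}

\begin{proof}
Write $U,\Theta,\beta$ for the functions associated with $b$. Put $s:=u(x)$ and $t:=\beta(x)$, and choose $k$ with $s_k<s\le s_{k+1}$. The proof uses a third constant $M_2$. The constants $c,C$ do not depend on $M_0,M_1,M_2$. Lemma~\ref{lem:almost} is applied with $M$ large in terms of these three, and $\eps$ is chosen last. The symbol $o(1)$ refers to $\eps\to0$. All domains below have diameter $O(\eps)$ in the original variables, and so lie in $B_1$.

\medskip
\noindent{\bf Step 1: The case $t\Theta(t)>M_0s$ does not occur.}
Put $\sigma_0:=s/\Theta(t)=\sigma/M_0$ and $N:=\sqrt{M_0}\ge8$, so that $t>N^2\sigma_0$. Lemma~\ref{lem:almost} applies at the scale $\sigma_0$, where $\ell=s$. It gives $|\nabla\beta|\le2$ at those points of $B_{N\sigma_0}(x)$ where $|\beta-t|\le4N\sigma_0$. Hence $|\beta-t|\le2N\sigma_0\le t/2$ on this whole ball. By \eqref{eq:kappa}, $f(u)\le C\Theta(t)^{p-1}/t$ there. Now \eqref{eq:grad} gives
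$$
\Theta(t)=|\nabla u(x)|\le C\big(N^{-1}+N^{-1/(p-1)}\big)\Theta(t),
$$
which is false when $M_0$ is large. From now on, $t\Theta(t)\le M_0s$ and $\sigma=t$.

\medskip
\noindent{\bf Step 2: The case $s-s_k\le M_2t\Theta(t)$.}
Here $t>0$, and Lemma~\ref{lem:almost} applies with $\sigma=t$. Rescale lengths and heights so that $t=\Theta(t)=1$. Then $|\nabla\beta|\le1+o(1)$ on $B_{10}(x)\cap\{1/2\le\beta\le6\}$. We claim that, for some $z$ with $|x-z|=1$,
\begin{equation}\label{eq:round}
\big\|\beta-|\cdot-z|\big\|_{C^1(\{2\le|\cdot-z|\le5\})}=o(1).
\end{equation}

Take any sequence of such configurations with $\eps\to0$, translated so that $x$ is fixed. The truncations of $\beta$ to $[1/2,6]$ are $2$-Lipschitz on $B_{10}(x)$, so a subsequence converges uniformly to some $\beta_\infty$. Let $O$ be the component of $\{1/2<\beta_\infty<6\}$ containing $x$. On compact subsets of $O$ the right side of \eqref{eq:beta} is bounded, and the convergence holds in $C^1$. Since $|\nabla\beta(x)|=1$, Proposition~\ref{prop:rigid} gives $\beta_\infty=|\cdot-z|$ in $O$, with $|x-z|=1$. Thus $O$ is open and relatively closed in the annulus $\{1/2<|\cdot-z|<6\}$, and equals it. This proves \eqref{eq:round}.

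In particular, $u$ attains every level in $[U(9/2),U(5/2)]$ at a point of this annulus where $\Ecal=E_b(u)+o(1)$. So $U(4)>0$, and the first inequality in \eqref{eq:almost} gives
\begin{equation}\label{eq:lower}
\underline E\ge E_b-o(1)\qquad\text{on }[U(4),U(5/2)].
\end{equation}
Apply Proposition~\ref{prop:max} to $B_3(z)$. It gives $y\in\partial B_3(z)$ and $b'\in[b,b_1]$ such that $s':=u(y)$ satisfies
$$
s'=U(3)+o(1)<s,\qquad E_{b'}(s')=\Ecal(y)=E_b(s')+o(1).
$$
Thus $(y,b')$ is a contact.

Suppose that $r_{b'}(s')\le2$. By \eqref{eq:lower}, $\Theta_{b'}(r_{b'})\ge\Theta_b(r_b)-o(1)$ on $[U(4),s']$. On this interval, \eqref{eq:E} gives first $r_{b'}\le r_b-1+o(1)$, and then $E_{b'}'\ge\frac54E_b'$. Integrating, we get $E_{b'}(U(4))\le E_b(U(4))-c+o(1)$, contrary to \eqref{eq:lower}. Hence $r_{b'}(s')>2$. Moreover,
$$
\frac{u(y)}{|\nabla u(y)|}\ge\frac{U(3)-U(4)-o(1)}{\Theta(3)+o(1)}\ge c.
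$$
We fix $M_0$ large enough for Step 1 and so that $cM_0\ge2$. Then $\sigma'\ge2=2\sigma$ and $|y-x|\le4\le2\sigma'$.

\medskip
\noindent{\bf Step 3: The natural scale when $s-s_k>M_2t\Theta(t)$.}
This remaining case includes $t=0$. Put $\ell_0:=t\Theta(t)$ and $\phi:=1+\bar f(s_k)$, and define $T$ by $U(4T)=s_k$. By \eqref{eq:levels}, $f\le2\phi$ on $[s_k,s]$. For $t\le r\le4T$, equation \eqref{eq:ode} and an integration using $\alpha>0$ give
\begin{equation}\label{eq:flux}
\begin{aligned}
r^{n-1}\Theta(r)^{p-1}&\le\ell_0^{p-1}t^{n-p}+\phi r^n,\\
s-U(r)&\le C\ell_0+C\phi^{1/(p-1)}r^{p'}.
\end{aligned}
\end{equation}
Put $Y:=\phi^{1/(p-1)}T^{p'}$ and take $r=4T$. For large $M_2$, the second inequality gives $\ell_0\le CY/M_2$, and the first then gives $\Gamma(4T)\le C\phi$. By \eqref{eq:Gamma}, $\phi\ge c\eps^{-p}\ge2$. Consequently $f\ge\phi/(2K)$ on $[s_k,\infty)$.

Divide lengths by $T$ and heights by $Y$. This replaces $f$ by $f/\phi$. In these units, $\Theta(r)^{p-1}\ge cr$ on $[0,4]$, and so $ct^{p'}\le\ell_0\le C/M_2$. Let $\delta\in(0,1/2)$ be a constant to be fixed in Step 5. Choose $M_2$ so large that $t\le\delta$ and $\ell_0\le\delta^{p'}$. Then \eqref{eq:flux} yields, for $\delta\le r\le4$,
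\begin{equation}\label{eq:cap}
cr\le\Theta(r)^{p-1}\le Cr,\qquad r\kappa(r)\ge c,\qquad s-U(r)\le Cr^{p'},
\end{equation}
with constants independent of $\delta$. Also $s_k\ge s-s_k\ge c$, by \eqref{eq:levels}.

Lemma~\ref{lem:almost} therefore applies at the level $s_k$, with radius and scale both equal to $4T$ in the original units. So \eqref{eq:almost} holds on $B_2(x)\cap\{\delta\le\beta\le4\}$. It follows that $\hat\beta:=\max\{\beta,\delta\}$ is $(1+o(1))$-Lipschitz and at most $3$ on $B_2(x)$. In particular, $-\Delta_pu\ge c$ on this ball. Comparison with $c(1-|\cdot-x|^{p'})$ gives $y_0\in\partial B_1(x)$ with $u(y_0)\le s-c$. By \eqref{eq:cap},
\begin{equation}\label{eq:y0}
\hat\beta(y_0)\ge c_1=c_1(n,p,K)>0.
\end{equation}
We shall take $\delta<c_1$.

\medskip
\noindent{\bf Step 4: A bounded component.}
Define $\Psi$ on $[s_k,\infty)$ by $\Psi(s_k)=0$ and
$$
\Psi'(\varsigma)^{p-1}=r^{3/2-n}\Theta(r)^{1-p},\qquad r=\max\{r_b(\varsigma),\delta\}.
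$$
Then $v:=\Psi(u)\ge0$ in $B_2(x)$, and $v(y_0)\le C$ by \eqref{eq:y0}. (A related supersolution, built from the Green function, appears in \cite[Remark~1.6]{HW}.) Since $\Psi'$ is Lipschitz, the chain rule gives
$$
-\Delta_pv=
\begin{cases}
\beta^{1/2-n}\big[\frac12|\nabla\beta|^p+\beta\kappa(\beta)(1-|\nabla\beta|^p)\big],&\beta>\delta,\\
\delta^{3/2-n}\Theta(\delta)^{1-p}f(u),&\beta\le\delta.
\end{cases}
$$
By \eqref{eq:kappa}, \eqref{eq:almost} and \eqref{eq:cap}, this is at least $c\hat\beta^{1/2-n}$. Hence \eqref{eq:mass} gives
\begin{equation}\label{eq:volume}
|B_1(x)\cap\{\beta\le3\lambda\}|\le C\lambda^{n-1/2}\qquad(2\delta\le\lambda\le1/4).
\end{equation}

Let $\omega$ be the component of $\{\beta<\lambda\}$ containing $x$. If $\omega\not\subset B_{1/2}(x)$, then $\omega$ contains the centers of at least $c/\lambda$ disjoint balls of radius $\lambda$ in $B_1(x)$. On these balls $\beta\le3\lambda$, so \eqref{eq:volume} gives $c\lambda^{n-1}\le C\lambda^{n-1/2}$. Fix $\lambda=\lambda(n,p,K)<c_1/3$ so small that this is false, and require $\delta\le\lambda/2$. Then $\omega\subset B_{1/2}(x)$. Proposition~\ref{prop:max} gives a contact $(y,b')$ with
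$$
|y-x|\le1/2,\qquad s':=u(y)=U(\lambda)\in[c,s),\qquad |\nabla u(y)|\le C.
$$

\medskip
\noindent{\bf Step 5: The size of the new contact.}
For $\lambda\le r\le3\lambda$, let $B_\varrho(x)$ be the largest ball centered at $x$ inside $\{\beta<r\}$. The Lipschitz bound and \eqref{eq:y0} give $\lambda/4\le\varrho\le1$. By comparison, $u\ge U(r)+c(\varrho^{p'}-|\cdot-x|^{p'})$ on this ball. Therefore $|\nabla u|\ge c$ at a boundary point where $u=U(r)$. The first inequality in \eqref{eq:almost}, applied at these points, yields
$$
E_{b'}-F\ge\underline E-F\ge c\qquad\text{on }[U(2\lambda),s'].
$$
Put $t':=r_{b'}(s')$. By \eqref{eq:E}, $r_{b'}(\varsigma)\le t'+C(s'-\varsigma)$ on this interval, and
$$
\int_{U(2\lambda)}^{s'}\frac{c\,d\varsigma}{t'+C(s'-\varsigma)}
\le E_{b'}(s')-E_{b'}(U(2\lambda))\le\Ecal(y)-F(U(2\lambda))\le C.
$$
The interval has length at least $c$, so $t'\ge c$. Hence $\sigma'\ge c_2$ for some $c_2=c_2(n,p,K)>0$, independent of $\delta$. We now fix $\delta:=\frac12\min\{\lambda,c_2\}$, which determines $M_2$, and $M_1:=\max\{2,1/c_2\}$. Then $\sigma'\ge2\delta\ge2\sigma$ and $|y-x|\le M_1\sigma'$.
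\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
By \eqref{eq:exact}, there is a contact in $\overline B_D$, and Proposition~\ref{prop:double} applies to it. Each contact produced by that proposition satisfies
$$
|y|\le D+2M_1\sigma+M_1\sigma'\le D+2M_1\sigma',
$$
so the proposition applies again. After the first step the sizes are positive, and they at least double at each step. But they never exceed $\eps$. This contradiction shows that $\eps\ge c(n,p,K)$, which proves the last assertion of the theorem. Taking $b_0=u(0)$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Applying \eqref{eq:harnack} to $U_b$ with $2R=r$ gives $\Hcal(g)\le2^{n-p}C_g$.

Conversely, let $\Hcal(g)<\infty$. We may assume that $m:=\frac12\inf_{B_{2R}}u>0$. Then $u-m$ is a positive solution for $f(s):=g(s+m)$, which satisfies \eqref{eq:f} with the same $K$. For $b>m$, the radial solution for $f$ of height $b-m$ is $U_b-m$, up to its first zero. Hence this zero satisfies
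$$
\rho_f(b-m)^{n-p}\le\frac{\Hcal(g)}{b\,m^{p-1}}.
$$
In particular, \eqref{eq:liminf} holds for $f$. For $x\in B_R$, Theorem~\ref{thm:radial} on $B_R(x)$ gives $u(x)m^{p-1}R^{n-p}\le C\Hcal(g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pohozaev}]
We estimate $\Hcal(g)$. In case (i), put $A:=0$. In case (ii), we have $\alpha<n$; put $A(s):=A_0\min\{s,1\}$ with $A_0$ large, and allow constants to depend on $g$. Since $n=ap^*$, in both cases
\begin{equation}\label{eq:A}
nG-asg+nA-\alpha sA'\ge0,\qquad G+A\le Csg.
\end{equation}
Along $U=U_b$, for $r<\rho(b)$, define
$$
Z:=\frac{\Theta^p}{p'}+G(U)+A(U),\qquad P:=r^nZ-ar^{n-1}U\Theta^{p-1}.
$$
Equation \eqref{eq:ode} gives
$$
P'=r^{n-1}\big(nG(U)-aUg(U)+nA(U)-r\Theta A'(U)\big).
$$
Wherever $P<0$ we have $r\Theta<\alpha U$, and so $P'\ge0$ by \eqref{eq:A}. Since $P(0)=0$, it follows that $P\ge0$.

Regard $Z$ as a function of $s=U$, and put $\gamma:=(n-1)/a>1$. Then \eqref{eq:E} and $P\ge0$ give $dZ/ds\le\gamma Z/s+A'(s)$. Integrating the resulting bound for $(s^{-\gamma}Z)'$ from $s$ to $b$, we obtain
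\begin{equation}\label{eq:Z}
G(b)(s/b)^\gamma\le Z+\frac{A(s)}{\gamma-1}\le CZ.
\end{equation}

Fix $r_0<\rho(b)$, and let $r$ maximize $r^\alpha U(r)$ on $[0,r_0]$. At this point $r\Theta\le\alpha s$, where $s=U(r)$. By \eqref{eq:kappa} and \eqref{eq:A}, $Z\le Cs^p/r^p$. Thus \eqref{eq:Z} gives $Lb^{p^*-\gamma}s^{\gamma-p}r^p\le C$. Since $a(p^*-\gamma)=1$ and $a(\gamma-p)=p-1$, we conclude that
$$
b\,U(r_0)^{p-1}r_0^{n-p}\le b\,s^{p-1}r^{n-p}\le CL^{-a}.
$$
Theorem~\ref{thm:harnack} completes the proof.
\end{proof}

\appendix
\section{The two hypotheses cannot be omitted}

Here $p=2$, and $c,C$ are absolute constants. For a nonnegative source, $r^{n-1}\Theta$ is nondecreasing. Therefore
\begin{equation}\label{eq:drop}
U(2r)\le U(r)-cr\Theta(r).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:examples}\textup{(i)}]
Let $0\le\chi\le1$ be continuous, supported in $[0.68,0.72]$ and equal to one on $[0.69,0.71]$. For small $\mu,\delta>0$, let $f(s):=s^3h(s)$, where $h=\delta+\mu\chi$ on $[0,1-\delta]$, $h=1$ on $[1,\infty)$, and $h$ is affine in between. Then \eqref{eq:f} holds.

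In dimension $N\in\{5,6\}$ the cubic power is supercritical. As $b\to\infty$, its radial solutions converge in $C^1_{\loc}(0,\infty)$ to $\sqrt{N-3}/r$; see \cite{JL}. The harmonic continuation of this limit below the level $1$ tends to $1-1/(N-2)$ at infinity. This value is $2/3$ for $N=5$ and $3/4$ for $N=6$.

Let $N=5$, and fix $\mu$ small. For small $\delta$ and large $b$, the radial solution for $f$ reaches $0.68$ at a bounded radius, with $r\Theta$ close to $3(0.68-2/3)=0.04$. At that radius,
$$
P:=r^5\big(\Theta^2/2+\delta U^4/4\big)-\tfrac32r^4U\Theta<0.
$$
Afterwards $P'=-\delta r^4U^4/4$ as long as $U>0$, whereas $P\ge0$ at a zero of $U$. So $U$ stays positive. Adding one variable gives positive solutions in $\R^6$ of every large height.

Let $N=6$, and let $r_1<r_2$ be the radii at which $U=0.71$ and $U=0.69$. Since $3/4>0.72$, we have $r_1\to\infty$ as $\delta\to0$ and $b\to\infty$. If $r_2\ge2r_1$, then \eqref{eq:ode} gives $\Theta(r_2)\ge c\mu r_2$. Otherwise, the identity $(r^{10}\Theta^2)'=2r^{10}f(U)\Theta$ gives $\Theta(r_2)^2\ge c\mu$. Fix $\delta$ small. Then \eqref{eq:drop} shows that $\rho(b)\le2r_2$ for all large $b$. Finally, $f\ge c\delta$ above the level $0.69$, and so $r_2\le C\delta^{-1/2}$.
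\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}\textup{(ii)}]
Write $x=(x',x_{14})$ and $r=|x'|$, and let $R\ge4$. The function $W:=\sqrt{10}/r$ satisfies
$$
-\Delta W=W^3,\qquad -\Delta r^{-5}=3W^2r^{-5}.
$$
Choose $A>0$ so that $W-Ar^{-5}$ has maximum $1$; the maximum is attained at $r_0=\frac45\sqrt{10}$. Put
$$
\underline u:=\begin{cases}1,&r\le r_0,\\ W-Ar^{-5},&r\ge r_0,\end{cases}
\qquad
\overline u:=\begin{cases}1+(10-r^2)/26,&r\le\sqrt{10},\\ W,&r\ge\sqrt{10}.\end{cases}
$$
Let $f\ge0$ be continuous, with $f(s)=s^3$ on $[0,1]$ and $f\le1$ on $[1,2]$. The $C^1$ function $\underline u$ is a subsolution, by convexity of $s^3$. The function $\overline u$ is a supersolution, since its radial derivative jumps downward at $\sqrt{10}$. So there is a solution $\underline u\le u\le\overline u$ in the cylinder $\{r<R,\ |x_{14}|<R\}$, with boundary values $\overline u$.

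In the part of the cylinder where $r<r_0$, the function $u-1$ is nonnegative and superharmonic, and it is at least $1/8$ on the two ends. Hence $u(0)\ge1+\vartheta$, where $\vartheta\in(0,1)$ depends only on $R$.

Now let $f(s):=\mu(s-1)^{1+\epsilon}$ for $s\ge1+\delta$, and let $f$ be affine on $[1,1+\delta]$. Here $\mu$ and $\delta/\vartheta$ are small absolute constants, and $\epsilon>0$ is small with $\vartheta^\epsilon\ge1/2$. Let $b\ge1+\vartheta$, and let $t$ be the radius at which $U_b=1+\delta$. By scaling, and by continuity from the linear case $\epsilon=0$,
$$
c\le t\sqrt{\mu(b-1)^\epsilon}\le C,\qquad t\Theta(t)\ge c(b-1).
$$
By \eqref{eq:drop}, $\rho(b)\le2t$ whenever $b$ exceeds an absolute constant $b_*$. In particular, $\rho(b)\to0$ as $b\to\infty$.

If $b\le b_*$, then \eqref{eq:drop} shows that $U(t_1)=1$ for some $t_1\in[t,2t]$, and $t_1\ge c\mu^{-1/2}$. Suppose that $U(4t_1)>0$. The energy $Z:=\Theta^2/2+U^4/4$ satisfies $Z'\ge-26Z/r$ on $[t_1,2t_1]$, so $Z(2t_1)\ge c$. On the other hand, \eqref{eq:ode} and \eqref{eq:drop} give $ct_1U^3\le\Theta\le CU/t_1$ at the radius $2t_1$. Thus $Z(2t_1)\le Ct_1^{-2}\le C\mu$, a contradiction for small $\mu$. Therefore $\rho(b)\le8t\le C\mu^{-1/2}$ for every $b\ge u(0)$, and this bound is independent of $R$.
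\end{proof}

\end{document}
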